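# Sharp bounds for Mahler measure and twisted links

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a connected link diagram has twist number $n$, then $(t+1)^n$ times its Jones polynomial has length at most $4^n$, and this is best possible. If the diagram is alternating, then the euclidean Mahler measure of its Alexander polynomial is at most $(8/\pi)^n$, while values above $1.97^n$ occur. This measure is also bounded in terms of only those twists that meet a separating Seifert circle. If there are $N$ of them, and $k$ have the less frequent sign, then its logarithm can be as large as $k\log(N/k)+O(k)$ and no larger. Conversely, for every reduced diagram and generic numbers of crossings in its twists, the Mahler measure of the Jones polynomial is exponentially large in $n$.

## 1 Introduction

The *Mahler measure* of a nonzero Laurent polynomial $f$, in one or several variables, is
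$$M(f)=\exp\int\log|f|.$$
Throughout, $\int$ without limits denotes the mean over the unit circle or torus. The measure is multiplicative, and it is at most the *length* $\|f\|$, the sum of the absolute values of the coefficients. In one variable, Jensen's formula writes $M(f)$ as the modulus of the leading coefficient times the following quantity.

**Definition 1.1** [SSW]. The *euclidean Mahler measure* $M_e(f)$ is the product of the moduli of the zeros of $f$ outside the unit circle.

Silver, Stoimenow and Williams [SSW, Theorem 2.1] proved that on links of twist number at most $n$, the length of $(t+1)^n$ times the Jones polynomial $V$ is bounded. They treated the Homflypt polynomial similarly. For alternating diagrams they proved that the euclidean Mahler measure of the Alexander polynomial $\Delta$ is bounded, and they showed that this fails without alternation. Their bounds are not explicit. They remark that the growth is exponential in $n$, and that explicit constants obtained by their method would probably not be optimal.

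Stoimenow [St] also obtained boundedness for the Jones polynomial. Champanerkar and Kofman proved that $M(V)$ converges under twisting [CK1], and that $M(V)\le 8^n$ [CK2, Proposition 3.5]. In the other direction, they showed that $M(V)$ tends to infinity along certain pretzel links with a growing number of twists [CK1]. Shoji [Sh] has recently proved convergence under twisting for the $Q$-polynomial.

We know of no earlier explicit bound for $M_e(\Delta)$ in terms of the twist number. It is known that $M_e(\Delta)=1$ for special alternating links (see [LM]). The zeros of $\Delta$ for plumbings of Hopf bands of alternating sign are described in [HM, HL].

We find the exact bound for the length in the case of the Jones polynomial. For the Alexander polynomial we weaken the hypothesis, and we determine the extremal order of $\log M_e(\Delta)$ as a function of the numbers of positive and negative twists. We also prove a generic converse, which makes $\log M(V)$ comparable to hyperbolic volume.

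## 2 Statement of main theorem

A *twist* of a diagram is a maximal row of bigons, or a crossing that lies on no bigon. The *twist number* counts the twists. In an oriented diagram, a twist is *parallel* or *anti-parallel* according as its two strands run along the row in the same or in opposite directions. We count a single crossing as parallel. In an alternating diagram the crossings of a twist share a sign, which we call the sign of the twist.

A Seifert circle is *separating* if there are crossings on both sides of it. A twist *meets* a circle if one of its crossings is attached to that circle.

Put $z=t^{1/2}-t^{-1/2}$. Let $P$ be the Homflypt polynomial, with $v^{-1}P_+-vP_-=zP_0$, and write $\hat P(v,t)$ for $P$ regarded as a function of $v$ and $t$. Then $V=\hat P(t,t)$ and $\Delta=\hat P(1,t)$.

We consider only connected diagrams. A split union multiplies the product of the Jones polynomials by $t+1$, up to a unit, and makes $\Delta$ vanish.

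**Theorem 2.1.** *Let $D$ be a connected oriented diagram of a link $\ell$, with twist number $n$.*

(1) *We have*
$$\|(t+1)^nV_\ell\|\le 4^n\qquad\text{and}\qquad M(V_\ell)\le 3^n.$$
*The first bound is attained for every $n$. If $m$ of the twists are anti-parallel, then*
$$\|(t-1)^n(t+1)^{n-m}(v^2-1)^m\hat P_\ell\|\le 8^{n-m}12^m .$$

(2) *If $D$ is alternating, then*
$$M_e(\Delta_\ell)\le(8/\pi)^n .$$
*For all large $n$, some alternating diagram with at most $n$ twists has $M_e(\Delta)>1.97^n$.*

(3) *Suppose that $D$ is alternating, and that exactly $a$ positive and $b$ negative twists meet a separating Seifert circle. Put $N=a+b$ and $k=\min\{a,b\}$. Then*
$$M_e(\Delta_\ell)\le 8^k\binom Nk .$$
*For all $a,b\ge1$, some such diagram has $M_e(\Delta)\ge\lfloor N/k\rfloor^k$.*

By (3), the supremum of $\log M_e(\Delta)$ for given $a,b\ge1$ is $k\log(N/k)+O(k)$, with an absolute implied constant. In particular, $M_e(\Delta)$ is bounded whenever $N$ is, however large the twist number may be. For fixed $k$ it grows only polynomially in $N$. The case $k=0$ recovers the known result for special alternating links.

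The factor $(t-1)^n$ in (1) does not appear in [SSW], but some such factor is needed (Example 5.2). The conclusions of [SSW] about Mahler measure are unaffected.

For the converse we vary the lengths of the twists. A *wiring diagram* is a connected four-valent plane graph whose vertices, called *sites*, each carry an axis. We picture the axis as vertical. Let $T_q$ be the two-strand braid with $q\in\mathbb Z$ half-twists, and let $T_\infty$ be the tangle made of a cap and a cup. Inserting $T_{q_i}$ at the $i$th site gives a diagram $D(q)$ of a link $\ell(q)$.

A connected diagram with $n$ twists determines a wiring diagram with $n$ sites, where either axis may be chosen for a single crossing. It equals some $D(q)$ once cancelling crossings within its twists are removed.

**Theorem 2.2.** *Take the wiring diagram of a connected diagram with $n\ge2$ twists and no nugatory crossings. For all $q\in\mathbb Z^n$ outside a finite union of affine hyperplanes,*
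$$M(V_{\ell(q)})\ge e^{n/650}.$$

Let $v_3$ and $v_8$ be the volumes of the regular ideal tetrahedron and octahedron.

**Corollary 2.3.** (1) *Every hyperbolic alternating link satisfies*
$$\mathrm{Vol}(S^3\setminus\ell)\ge\frac{v_8}{2}\max\Big\{\frac{\log M(V_\ell)}{\log3},\frac{\log M_e(\Delta_\ell)}{\log(8/\pi)}\Big\}-v_8 .$$

(2) *In Theorem 2.2, suppose that $q$ avoids the hyperplanes, that all $|q_i|\ge7$, and that $D(q)$ is prime and twist-reduced. Then*
$$\frac{1}{6600}\,\mathrm{Vol}(S^3\setminus\ell(q))\le\log M(V_{\ell(q)})\le3.2\,\mathrm{Vol}(S^3\setminus\ell(q)).$$

*Proof.* For a prime, twist-reduced alternating diagram of a hyperbolic link, the volume is at least $v_8(n-2)/2$ [AST]. Under the hypotheses of (2), the link is hyperbolic and its volume lies between $0.70734(n-1)$ and $10v_3(n-1)$ [FKP, Theorem 1.2]. Now apply Theorems 2.1 and 2.2. ∎

**Remark 2.4.** We have not found the best exponential base for either Mahler measure. For $M_e(\Delta)$ it lies between $1.97$ and $8/\pi<2.55$, and for $M(V)$ it lies between $1.46$ and $3$. We do not claim that the Homflypt constants, or the constant $650$, are optimal.

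## 3 Twisting

We write $\doteq$ for equality up to a sign and a power of $t^{1/2}$. Put
$$\lambda=-t^{1/2},\qquad\delta=\lambda+\lambda^{-1},\qquad F_q=\frac{t^{q/2}-(-t^{-1/2})^q}{t^{1/2}+t^{-1/2}} .$$
On the unit circle $\delta$ is real, $|\delta|=|1+t|$, and $|F_q|=|1-(-t)^q|/|1+t|$. In particular $|F_1|=1$ and $|F_2|=|z|$.

Let $X$ be a wiring diagram with $n$ sites. For a set $R$ of sites, let $\nu(R)$ be the number of circles obtained by inserting $T_0$ at the sites of $R$ and $T_\infty$ at the others. The *twist-bracket* of [CK2] is
$$Y_X(\lambda,x_1,\dots,x_n)=\sum_R\delta^{|R|+\nu(R)-1}\prod_{i\notin R}(x_i-1).\tag{3.1}$$
In the Kauffman bracket skein, $\delta T_q$ is a unit times $\delta T_0+((-t)^q-1)T_\infty$. Hence, as in [CK2],
$$(t+1)^nV_{\ell(q)}\doteq Y_X\big(\lambda,(-t)^{q_1},\dots,(-t)^{q_n}\big).\tag{3.2}$$

The first lemma uses the passage from loops to arrows due to Baxter, Kelland and Wu [BKW].

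**Lemma 3.1.** $\|Y_X\|\le4^n$.

*Proof.* Draw $X$ smoothly, with the edges leaving each site parallel to its axis. Give an oriented arc the weight $\lambda^{\theta/2\pi}$, where $\theta$ is its total turning angle. The weights of the two orientations of a circle add up to $\delta$.

Fix an edge $e_0$ on the unbounded face, and direct it so that this face is on its right. The circle through $e_0$ then always has weight $\lambda$. So $\lambda\delta^{\nu(R)-1}$ is the total weight of those orientations of the circles that agree with the direction of $e_0$.

Substitute this in (3.1), and group the terms by the orientation induced on the edges of $X$. This orientation is Eulerian, that is, it has two incoming edges at each site. Each Eulerian orientation contributes a power of $\lambda$, coming from the edges, times one factor for each site. There are three cases.

- If only $T_0$ fits the arrows, the factor is $\delta=\lambda+\lambda^{-1}$.
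- If only $T_\infty$ fits, the cap and the cup turn in opposite directions, and the factor is $x_i-1$.
- If both fit, the cap and the cup turn in the same direction, and the factor is $\delta+(x_i-1)\lambda^{\pm1}=\lambda^{\mp1}+x_i\lambda^{\pm1}$.

Every factor has length 2, so each orientation contributes length at most $2^n$.

Two Eulerian orientations differ on a subgraph with all degrees even. Since $X$ is connected, with $n$ vertices and $2n$ edges, it has $2^{n+1}$ such subgraphs. So it has at most $2^{n+1}$ Eulerian orientations (compare [LV]). By reversal, exactly half of them agree with $e_0$. ∎

**Lemma 3.2.** *If $|\lambda|=|x_1|=\dots=|x_n|=1$, then*
$$|Y_X|\le\prod_{i=1}^n\Big(\max\{|\delta|,\delta^2-1\}+\max\{|x_i-1|,1\}\Big).$$

*Proof.* We use induction on $n$, starting from a circle, for which $Y=1$. Let $X_0$ and $X_\infty$ be the two smoothings of $X$ at a site with variable $x$. Then $Y_X=\delta Y_{X_0}+(x-1)Y_{X_\infty}$.

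If both smoothings are connected, the site costs a factor of at most $|\delta|+|x-1|$. If one is disconnected, then the other is connected and has one circle fewer in every state. In that case $Y_X$ is either $(\delta^2+x-1)Y_{X_\infty}$ or $\delta xY_{X_0}$.

Now $|\delta^2+x-1|$ is at most $|\delta|+|x-1|$ when $|\delta|\le1$, and at most $\delta^2$ when $|\delta|\ge1$. So in every case the cost is at most $\max\{|\delta|+|x-1|,\delta^2\}$, which is bounded by the stated factor. ∎

We turn to the Alexander polynomial.

**Lemma 3.3.** *Orient $D(q)$. Suppose that no $q_i$ is zero, and that $|q_i|\le2$ at each anti-parallel site. Then for $|t|=1$,*
$$|\Delta_{\ell(q)}(t)|\le\prod_{i=1}^n\big(1+|F_{q_i}(t)|\big).$$

*Proof.* We use Kauffman's state sum [Ka]. Delete the two regions beside some edge of the wiring diagram $X$. A state marks one corner at each crossing, so that each remaining region receives exactly one marker. At a crossing of sign $\epsilon$, the corner between the outgoing strands has weight $t^{\epsilon/2}$, the corner between the incoming strands has weight $-t^{-\epsilon/2}$, and the other two have weight 1. Then $\Delta$ is the sum, over all states, of the products of the marked weights.

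At the $i$th site, $|q_i|-1$ markers fill the bigons. The remaining marker lies in the top, bottom, left or right corner of the site. These remaining markers form a state of $X$, and we group the states of $D(q)$ accordingly.

A top or bottom marker determines the other markers at its site, and the local weight has modulus 1. A left or right marker can sit at any of the $|q_i|$ crossings, and its position determines the others. For a parallel twist, the resulting weights form a geometric progression with ratio $-t^{\pm1}$. For an anti-parallel twist with two crossings, they are $t^{\epsilon/2}$ and $-t^{-\epsilon/2}$. In both cases their sum has modulus $|F_{q_i}|$.

By Kauffman's bijection between states and one-circle smoothings, a state of $X$ is determined by the set of sites at which its marker is on the left or right. Summing over all sets of sites gives the bound. ∎

For the rest of this section, $D$ is a connected alternating diagram. Its Seifert graph $\Gamma$ has a vertex for each Seifert circle and a signed edge for each crossing. Let $H_\pm$ be the real cycle spaces of the subgraphs of positive and of negative edges. Put $\beta_\pm=\dim H_\pm$ and $\beta=\beta_++\beta_-$. We write $x_e$ for the coefficient of an edge $e$ in a cycle $x$.

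The next lemma is a form of the familiar block triangularity for Murasugi sums.

**Lemma 3.4.** *We have $H_1(\Gamma;\mathbb R)=H_+\oplus H_-$, and in integral bases*
$$\Delta_\ell=t^{-\beta/2}\det(tW-W^T),\qquad W=\begin{pmatrix}A&C\\0&-B\end{pmatrix}.$$
*Here $A(x,x)=\frac12\sum x_e^2$ on $H_+$ and $B(x,x)=\frac12\sum x_e^2$ on $H_-$. Up to sign, $W-W^T$ is the intersection form of a Seifert surface with spine $\Gamma$. In particular, the coefficient of $t^{\beta/2}$ in $\Delta_\ell$ is the nonzero integer $(-1)^{\beta_-}\det A\det B$, and its sign is $(-1)^{\beta_-}$.*

*Proof.* The Seifert circles cut $S^2$ into regions, which inherit the checkerboard coloring of $D$. Since $D$ is alternating, the positive crossings lie in regions of one color, say black, and the negative crossings lie in white regions. Each circle separates $S^2$, so a simple cycle of $\Gamma$ uses crossings from only one region. This gives the direct sum.

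The sphere $S^2$ bounds two balls. Span each circle by a disk in one of them, choosing the ball so that the positive normal of the disk points to the black side of the circle. These disks can be taken disjoint. Adding half-twisted bands gives a Seifert surface $S$. Put $W(x,y)=-\mathrm{lk}(x,y^+)$, where $y^+$ is the positive push-off. The determinant formula is then the usual one.

Let $y$ be a cycle in a black region and $x$ a cycle in any other region. Some boundary circle of the black region separates the two regions. Its disk, together with the mirror image of that disk in $S^2$, is a sphere separating $y^+$ from $x$. So $W(x,y)=0$, which gives the zero block. Cycles in different white regions are likewise separated by a sphere.

The part of $S$ belonging to one region is isotopic to a checkerboard surface whose crossings all have one sign. Its symmetrized Seifert form is the Goeritz form [GL], and this gives the formulas for $A$ and $B$. Finally, a real matrix with positive definite symmetric part has positive determinant. ∎

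The following lemma removes the dependence on the lengths of the twists. Its last step is the unimodularity argument for chord diagrams (compare [Bo]).

**Lemma 3.5.** *Let $a$ and $b$ be as in Theorem 2.1(3). In suitable integral bases,*
$$C=\begin{pmatrix}C_0&0\\0&0\end{pmatrix},$$
*and the following hold.*

(i) *The upper left blocks of $A^{-1}$ and $B^{-1}$ that correspond to the rows and to the columns of $C_0$, respectively, have operator norm at most 2.*

(ii) *$C_0$ has at most $a$ nonzero rows and at most $b$ nonzero columns.*

(iii) *Every minor of $C_0$ is $0$ or $\pm1$.*

*Proof.* A parallel twist gives a set of parallel edges $e_1,\dots,e_q$ of $\Gamma$. An anti-parallel twist gives a path whose interior vertices have degree two. Let $\bar\Gamma$ be obtained by keeping only $e_1$ from each parallel twist.

Call an edge *inner* if its twist meets no separating circle. Choose a spanning tree of $\bar\Gamma$ that contains a maximal forest of inner edges. As bases of $H_\pm$, take the fundamental cycles of this tree in $\bar\Gamma$, followed by the cycles $h_j=e_j-e_{j-1}$ obtained as the deleted edges are restored one at a time.

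No band is attached between the feet of $e_{j-1}$ and $e_j$, so $h_j$ meets no cycle of the opposite sign. This gives the block form of $C$.

(i) Restoring $e_j$ plumbs on a Hopf band with core $h_j$. Explicitly, suppose that the twist is positive, and let $x$ be in the span of the earlier basis vectors of $H_+$. Then
$$A(h_j,x)+A(x,h_j)=-x_{e_{j-1}},\qquad A(h_j,x)-A(x,h_j)=\pm x_{e_{j-1}},$$
where the second expression is an intersection number and its sign does not depend on $x$. So one of $A(h_j,\cdot)$ and $A(\cdot,h_j)$ vanishes on that span.

Each enlargement of the matrix is therefore block triangular, and it leaves the old block of the inverse unchanged. Hence the upper left block of $A^{-1}$ is $\bar A^{-1}$, where $\bar A$ is the restriction of $A$ to the fundamental cycles.

The coordinates $\xi$ of a cycle $x$ of $\bar\Gamma$ are its coefficients on the non-tree edges. So $\xi^T\bar A\xi=\frac12\sum x_e^2\ge\frac12|\xi|^2$, and $\bar A^{-1}$ has operator norm at most 2. The same argument applies to $B$.

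(ii) A positive and a negative cycle can intersect only in the disk of a separating circle. The fundamental cycle of an inner edge consists of inner edges, so its row or column is zero. Each twist contains at most one non-tree edge of $\bar\Gamma$, and (ii) follows.

(iii) Build an abstract oriented surface $S'$ from the same disks and bands as $S$, with two changes. Orient each circle so that its black side is on the left, and attach the bands without twisting, as they lie in $S^2$. The part of $S'$ belonging to one region is planar. So the intersection form of $S'$ vanishes on $H_+$ and on $H_-$.

Cycles from adjacent regions meet in a single disk. Their intersection numbers in $S$ and in $S'$ agree up to a sign that depends only on that disk. The adjacency graph of the regions is a tree, so we can remove these signs by negating the basis vectors of some regions. This changes minors only by signs.

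A square submatrix $K$ of $C_0$ corresponds to a set of non-tree bands. These bands, the tree bands and the disks form a subsurface of $S'$ with integral intersection matrix $\left(\begin{smallmatrix}0&K\\-K^T&0\end{smallmatrix}\right)$. The intersection form of a compact oriented surface has determinant 0 or 1. Hence $(\det K)^2\in\{0,1\}$. ∎

## 4 Proofs of Theorems 2.1 and 2.2

We prove the upper bounds of Theorem 2.1 here. The assertions of sharpness are proved in Section 5.

**Proof of Theorem 2.1(1).** Substituting monomials for variables does not increase length. So the first bound follows from (3.2) and Lemma 3.1.

For the second, direct integration gives
$$\int\max\{|\delta|,\delta^2-1\}=\tfrac25+\tfrac2\pi\big(2+\sin\tfrac{2\pi}5-2\sin\tfrac\pi5\big)<1.54,$$
$$\int\max\{|(-t)^q-1|,1\}\le\tfrac13+\tfrac{2\sqrt3}\pi<1.44 .$$
Since $M(t+1)=1$, equation (3.2), Lemma 3.2 and the concavity of the logarithm give $\log M(V_\ell)\le n\log3$.

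For the Homflypt polynomial we expand into descending diagrams, as in [Ja], but one twist at a time. Index the twists so that $q$ has the sign of the crossings. The skein relation gives, for a parallel twist,
$$v^{-q}T_q=F_q\,v^{-1}T_1+F_{q-1}T_0=F_q\,vT_{-1}+F_{q+1}T_0,$$
and for an anti-parallel twist,
$$T_{q+2j}=v^{2j}T_q+vz\,\frac{v^{2j}-1}{v^2-1}\,T_\infty\qquad(j\in\mathbb Z).$$

Travel along the diagram from a base point. On first reaching a site, use these formulas to write its twist as a combination of two tangles, each either without crossings or with one crossing at which we pass over. Continue in each resulting diagram. When a component closes up, choose a new base point on an arc not yet visited.

After multiplication by $t+1$, the two coefficients at a parallel site have total length at most 4. After multiplication by $v^2-1$, those at an anti-parallel site have total length at most 6.

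Each final diagram is descending, and so represents an unlink. It has $\mu\le n+1$ components, because the wiring diagram is connected. Multiplied by $z^n$, its polynomial is $z^{n-\mu+1}(v^{-1}-v)^{\mu-1}$, which has length at most $2^n$. Since $z\doteq t-1$, the total length is at most $4^{n-m}6^m2^n$. ∎

**Proof of Theorem 2.1(2).** Let $J$ be the set of anti-parallel twists with at least three crossings. From the twist $i\in J$, of sign $\epsilon_i$, remove $j_i$ full twists so that one or two crossings remain. Call the result $D^\emptyset$, and let $q_i$ be the number of crossings at its $i$th site. For $I\subset J$, let $D^I$ be obtained from $D^\emptyset$ by putting $T_\infty$ at the sites of $I$. The skein relation gives
$$\Delta_\ell=\sum_{I\subset J}\Big(\prod_{i\in I}\epsilon_ij_iz\Big)\Delta_{D^I}.\tag{4.1}$$
Disconnected diagrams $D^I$ contribute zero, so we sum only over connected ones.

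Each $D^I$ is alternating. Up to subdivision, its Seifert graph is obtained from $\Gamma$ by deleting the paths belonging to $I$. If it is connected, each deletion lowers by one the cycle rank $\beta_\pm$ of the corresponding sign. By Lemma 3.4, every term of (4.1) then has degree $\beta/2$ and leading coefficient of sign $(-1)^{\beta_-}$. So the leading coefficient $c$ of $\Delta_\ell$ satisfies
$$|c|\ge\sum_I\prod_{i\in I}j_i .$$

On the unit circle, $|z|\le1+|F_1|$ and $|z|\le1+|F_2|$. Applying Lemma 3.3 to each $D^I$ therefore gives
$$|\Delta_\ell(t)|\le|c|\prod_{i=1}^n\big(1+|F_{q_i}(t)|\big).$$
Since $\int\log|1+t|=0$ and $\int|1-(\pm t)^q|=4/\pi$ for $q\neq0$, we have
$$\int\log(1+|F_q|)=\int\log\big(|1+t|+|1-(-t)^q|\big)\le\log\frac8\pi .$$
Hence $M_e(\Delta_\ell)=M(\Delta_\ell)/|c|\le(8/\pi)^n$. ∎

**Proof of Theorem 2.1(3).** Use the bases of Lemma 3.5. Let $s_1,\dots,s_r$ be the nonzero singular values of $C_0$, so that $r\le k$. Write $C_0=U_+\Sigma U_-^T$, where $\Sigma=\mathrm{diag}(s_1,\dots,s_r)$ and the real matrices $U_\pm$ have orthonormal columns. Let $L_\pm$ be $U_\pm\Sigma^{1/2}$ extended by zero rows, so that $C=L_+L_-^T$. Define $r\times r$ matrices
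$$G_+(t)=(1+t)L_+^T(A-tA^T)^{-1}L_+,\qquad G_-(t)=(1+t)L_-^T(B-tB^T)^{-1}L_- .$$

Observe that
$$\frac{A-tA^T}{1+t}=\frac{1-t}{1+t}\cdot\frac{A+A^T}2+\frac{A-A^T}2 .$$
This matrix has positive definite Hermitian part for $|t|<1$, and it is skew-Hermitian for $|t|=1$, $t\ne-1$. The same holds for $B$. There are three consequences.

- The polynomials $\det(A-tA^T)$ and $\det(B-tB^T)$ have no zeros in the open unit disk. So their Mahler measures are $\det A$ and $\det B$.
- The matrices $G_\pm$ have nonnegative Hermitian part in the disk. So the rational functions $\det(2I+G_\pm)$ have no zeros or poles there.
- The matrices $G_\pm$ are skew-Hermitian at almost every point of the circle.

Taking a Schur complement in Lemma 3.4 gives
$$\Delta_\ell\doteq\det(A-tA^T)\,\det(B-tB^T)\,\det\Big(I-\frac{t}{(1+t)^2}G_-G_+\Big).$$
On the circle, $t/(1+t)^2=\rho^{-2}$, where $\rho=|1+t|$. The leading coefficient of $\Delta_\ell$ is $\pm\det A\det B$, and $\int\log\rho=0$. Therefore
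$$\log M_e(\Delta_\ell)=\int\log|\det(\rho^2I-G_-G_+)| .$$

The matrix here is the product of the block row $(\rho I,\,-G_-)$ and the block column with entries $\rho I$ and $G_+$. By the Cauchy–Binet formula and the Cauchy–Schwarz inequality,
$$|\det(\rho^2I-G_-G_+)|^2\le\det(\rho^2I+G_-G_-^*)\,\det(\rho^2I+G_+^*G_+).$$
Since $\rho\le2$ and $G_\pm$ are skew-Hermitian, the right side is at most $|\det(2I+G_-)|^2\,|\det(2I+G_+)|^2$. By Jensen's formula, the mean of $\log|\det(2I+G_\pm)|$ over the circle is its value at $t=0$. Thus
$$M_e(\Delta_\ell)\le|\det(2I+G_+(0))|\,|\det(2I+G_-(0))| .$$

By Lemma 3.5(i), $G_\pm(0)=\Sigma^{1/2}Q_\pm\Sigma^{1/2}$, where $Q_\pm$ has operator norm at most 2. A principal minor of $Q_\pm$ of order $j$ has modulus at most $2^j$. Expanding in principal minors gives $|\det(2I+G_\pm(0))|\le\prod(2+2s_i)$. Hence
$$M_e(\Delta_\ell)\le\prod_{i=1}^r(2+2s_i)^2\le8^r\prod_{i=1}^r(1+s_i^2)=8^r\det(I+C_0^TC_0).$$
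The last determinant is the sum of the squares of all minors of $C_0$, including the empty one. By Lemma 3.5(ii) and (iii), it is at most $\sum_j\binom aj\binom bj=\binom Nk$. ∎

**Proof of Theorem 2.2.** Let $X$ be the wiring diagram. We first show that $\log M(Y_X)>n/648$, by finding two coefficients of $Y_X$ whose ratio is large on part of the circle.

Put $T_\infty$ at every site, and join each cap to its cup by an arc along the axis. The $\nu=\nu(\emptyset)$ circles and the $n$ arcs are the vertices and edges of a connected graph $\mathcal G$.

Every vertex of $\mathcal G$ has degree at least three. Indeed, a circle with just one arc end gives a nugatory crossing. Suppose that a circle has exactly two. If they belong to the same arc, then $n=1$. If they belong to different arcs on opposite sides of the circle, then both twists are nugatory. If they belong to different arcs on the same side, then the other side is a bigon that joins the two twists into one. All of these are excluded. So $\nu\le2n/3$, and the cycle rank of $\mathcal G$ exceeds $n/3$.

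Color the complementary regions of the circles alternately black and white. Each simple cycle of $\mathcal G$ lies in one region. So the arcs of one color form a spanning subgraph $\mathcal G_0$ of cycle rank $\beta_0>n/6$. With the circles as boundaries of vertex disks, $\mathcal G_0$ is a planar ribbon graph.

Write $\beta(R)$ for the cycle rank of a set $R$ of its edges. Euler's formula gives $\nu(R)=\nu-|R|+2\beta(R)$. By (3.1), for any set $E$ of edges of $\mathcal G_0$, the coefficient of $\prod_{i\notin E}x_i$ in $Y_X$ is
$$\delta^{\nu-1}\sum_{R\subset E}(-1)^{|E\setminus R|}\delta^{2\beta(R)}=\delta^{\nu-1}\Phi_E(\delta^2),$$
where $\Phi_E$ is the flow polynomial of $E$.

For fixed $\lambda$, the polynomial $Y_X$ has degree at most one in each $x_i$. By Jensen's formula and induction, its Mahler measure in these variables is at least the modulus of each coefficient. Using the coefficients for $E$ and for the empty set, and $\int\log|\delta|=0$, we obtain
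$$\log M(Y_X)\ge\int\log^+|f|,\qquad f(t)=\Phi_E(t+2+t^{-1}).\tag{4.2}$$

We now choose $E$. Embed $\mathcal G_0$ in the plane. The mod 2 boundaries of its $\beta_0$ bounded faces are linearly independent. By the four color theorem, at least $\beta_0/4$ of these faces have pairwise edge-disjoint boundaries. Let $E$ be the union of those mod 2 boundaries. Then all degrees in $E$ are even, and $d=\beta(E)\ge\beta_0/4>n/24$.

The $d+1$ faces of $E$ can be properly colored with two colors. Label the faces of the smaller class by $0$, and those of the larger class by arbitrary nonzero elements of $\mathbb Z/4$. Differences across edges give distinct nowhere-zero flows. Hence $f(1)=\Phi_E(4)\ge3^{d/2}$.

The function $t^df(t)$ is a polynomial, and the Poisson kernel at radius $3/4$ is at most 7. So on $|t|=3/4$,
$$\log|f(t)|\le d\log\tfrac43+7\int\log^+|f| .$$
Since $f(t)=f(1/t)$, the same bound holds on $|t|=4/3$. By the maximum principle it holds at $t=1$. Therefore
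$$\int\log^+|f|\ge\frac d7\Big(\tfrac12\log3-\log\tfrac43\Big)>\frac d{27}>\frac n{648}.$$
With (4.2), this proves the claim.

Lawton's theorem [La] states that $M(g(u^{w_0},\dots,u^{w_n}))$ tends to $M(g)$ as the length of the shortest nonzero integer vector orthogonal to $w$ tends to infinity. Apply it to $g(u,x)=Y_X(\sqrt{-1}\,u,x)$ and $w=(1,2q_1,\dots,2q_n)$. By (3.2), $\log M(V_{\ell(q)})\ge n/650$ unless $w$ is orthogonal to one of finitely many nonzero integer vectors. The exceptional $q$ lie on finitely many affine hyperplanes. ∎

## 5 Examples

We begin with the sharpness of Theorem 2.1(1).

**Example 5.1.** A connected sum of $n$ Hopf links has a diagram with $n$ twists, and $V\doteq(1+t^2)^n$. Hence $\|(t+1)^nV\|=4^n$.

Equality also occurs for knots. For odd $q\ge3$, the $(2,q)$ torus knot has $(t+1)V\doteq1+t+t^2-t^{q+1}$. If the odd numbers $q_1,\dots,q_n$ increase fast enough, there is no cancellation in the product of these polynomials.

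The base 4 cannot be lowered for hyperbolic links either. An alternating pretzel link with $n\ge3$ even twists is hyperbolic and has $n$ components. Evaluating at $t=1$ gives $\|(t+1)^nV\|\ge4^n/2$.

Finally, connected sums of $n$ trefoils have $M(V)=M(1+t^2-t^3)^n>1.46^n$.

The next example shows that the multiplier $(v^2-1)^n(t+1)^n$ used in [SSW] does not suffice for the Homflypt polynomial.

**Example 5.2.** For the $(2,q)$ torus knot, whose twist number is 1, the skein formula of Section 4 gives
$$\hat P=v^{q-1}\,\frac{F_{q+1}-v^2F_{q-1}}{z}.$$
At $t=1$ this equals $\frac12v^{q-1}\big(q+1-(q-1)v^2\big)$. Evaluating at $v=\sqrt{-1}$ shows that $\|(v^2-1)(t+1)\hat P\|\ge4q$.

The remaining examples are plumbings of Hopf bands, of the kind studied in [HM, HL]. Take a circle with $a$ disjoint chords inside it and $b$ disjoint chords outside it. Replace each inner chord by a positive anti-parallel twist with two crossings, and each outer chord by a negative one. The result is an alternating diagram with $a+b$ twists, and the circle is a separating Seifert circle that meets all of them.

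In Lemma 3.4, $A$ and $B$ are identity matrices, and $C$ records the signed interlacing of the chords. If $s_1,\dots,s_r$ are the nonzero singular values of $C$, then
$$\Delta\doteq(1-t)^{a+b-2r}\prod_i\big((1-t)^2-s_i^2t\big).$$
Hence
$$M_e(\Delta)=\prod_ie^{2\operatorname{arsinh}(s_i/2)}\ge\prod_i(1+s_i^2).\tag{5.1}$$

**Example 5.3.** By taking mirror images we may assume that $k=b\le a$. Divide the inner chords into $k$ groups, of sizes $p_j\ge\lfloor a/k\rfloor$. Arrange the chords so that the $j$th outer chord interlaces exactly those in the $j$th group. Then $s_j^2=p_j$, and (5.1) gives $M_e(\Delta)\ge\lfloor N/k\rfloor^k$. This completes the proof of Theorem 2.1(3).

**Example 5.4.** Take the square grid with vertices $(i,j)$, $1\le i,j\le p$, and add a root joined to each vertex $(i,1)$. The edges at the root and the edges from $(i,j)$ to $(i,j+1)$ form a spanning tree.

Let the circle be the boundary of a neighborhood of this tree. Take an inner chord across each tree edge, and an outer chord along each remaining edge. There are $n=2p^2-p$ twists.

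The entries of $C$ are the signed incidences of tree edges in fundamental cycles. So, up to signs of rows and columns, $C^T$ is the tensor product of the $(p-1)\times p$ difference matrix and the $p\times p$ triangular matrix of ones. Its singular values are
$$s_{ij}=\frac{\sin\frac{i\pi}{2p}}{\sin\frac{(2j-1)\pi}{4p+2}},\qquad1\le i<p,\quad1\le j\le p .$$
By (5.1), as $p\to\infty$,
$$\frac{\log M_e(\Delta)}n\longrightarrow\gamma=\frac4{\pi^2}\int_0^{\pi/2}\!\!\int_0^{\pi/2}\operatorname{arsinh}\Big(\frac{\sin\phi}{2\sin\psi}\Big)\,d\phi\,d\psi\approx0.682 .$$
Thus $e^\gamma\approx1.978$. The ratio of consecutive values of $2p^2-p$ tends to 1, so this completes the proof of Theorem 2.1(2). We do not know whether $e^\gamma$ is the best base for all alternating diagrams.
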